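\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bP{{\bf P}}
\def\bE{{\bf E}}
\def\cW{\mathcal{W}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Var{\operatorname{Var}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{\bf Noncolliding Brownian bridges with arbitrary pins,\\
Gaussian divisibility in Weyl alcoves,\\
and universality of the three sine kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori's seven elliptic determinantal point processes are the fixed-time laws of noncolliding Brownian bridges on a circle or an interval, pinned at special equidistant configurations. Their scaling limits degenerate to three sine kernels. We prove that these three kernels govern the bridges for arbitrary pinned configurations at both ends. No regularity of the pins or of a limit shape is assumed. The result holds at every point, including absorbing and reflecting walls, and also on the line and the half-line. It comes with a polynomial bound in total variation which is uniform in the number of particles. If the pins have discrepancy $D$ from constant density, the local statistics at time $t$ approach the sine process of that density whenever $D=o(\min\{t,t_*-t\})$, where $t_*$ is the duration. This condition is optimal. The proof starts from an exact identity: the law at time $t$ of any such system of bridges is a mixture of laws of Dyson's model at time $t(t_*-t)/t_*$.
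\end{abstract}

\section{Introduction}

A point process is {\it determinantal} with kernel $K$ if its correlation functions are
$\rho^{(n)}(x_1,\dots,x_n)=\det_{1\le j,k\le n}[K(x_j,x_k)]$.
Three examples arise from the classical compact groups. For $\varrho\ge0$ put
\begin{equation}
\cK_\varrho(x,y)=\frac{\sin\{\pi\varrho(x-y)\}}{\pi(x-y)}
+\epsilon_0\,\frac{\sin\{\pi\varrho(x+y)\}}{\pi(x+y)},
\qquad \epsilon_0\in\{0,-1,1\},
\label{sine}
\end{equation}
and let $\Xi^{\sin}_\varrho$ be the corresponding process. It lives on $\R$ if $\epsilon_0=0$. It lives on $[0,\infty)$ if $\epsilon_0=-1$ (absorbing wall) or $\epsilon_0=1$ (reflecting wall).

Consider $N$ noncolliding Brownian bridges of duration $t_*$, pinned at a configuration $a$ at time $0$ and at a configuration $b$ at time $t_*$. Their positions at time $t$ form a determinantal point process $\Xi_t$, but its kernel involves the inverse of an $N\times N$ matrix of heat kernels. Katori \cite{Kat19} found seven equidistant choices of $a=b$, on a circle or an interval, for which the kernel is a sum of biorthogonal theta functions. He computed the limit $N\to\infty$ at fixed density \cite[Theorems 3.3, 3.6 and 4.4]{Kat19}, and then obtained (\ref{sine}) by letting $t_*=2t\to\infty$. Equidistant pins on the line had been treated by Johansson \cite{Joh04}.

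Other explicit results also need a special configuration at one end at least. Liechty and Wang \cite{LW16,LW17} analyzed coinciding pins on the circle and the interval. One end is arbitrary in the kernels of \cite{Joh04,Kat17}, and in the universality theorems for Dyson's model \cite{Joh01,Shc09,LSY19,CNV19}. For two general ends, Guionnet \cite{Gui04} described the limit shape on the line, and Huang \cite{Hua20} proved edge universality under regularity assumptions.

The closest result known to us is that of Aggarwal and Huang \cite{AH23}. They prove convergence to the sine process in the bulk for bridges between two boundary curves. They require a limit shape with $2^{25}+1$ bounded derivatives up to the boundary and with no empty region, and pins within $N^{\delta}$ spacings of it for a small $\delta$. For the statistics at the boundary they predict the Bessel process with parameter $1/2$, which corresponds to (\ref{sine}) with $\epsilon_0=-1$.

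In this paper we remove all assumptions on the pins, in all the geometries of \cite{Kat19} and on the line and the half-line. We show that $\Xi_t$ is locally close to one of the processes (\ref{sine}), with $\varrho$ equal to its own mean density (Theorems \ref{main} and \ref{macro}). We also determine how far the pins may be moved from equidistant ones without changing the limit (Theorem \ref{relax}). The relevant time scale is
\[
\sigma_*=\frac{t(t_*-t)}{t_*},\qquad
\tfrac12\min\{t,t_*-t\}\le\sigma_*\le\min\{t,t_*-t\}.
\]
Three ingredients replace the biorthogonal theta functions.
\begin{description}
\item{{\bf [I1]}} The law of $\Xi_t$ is a mixture of laws of Dyson's model at time $\sigma_*$. On the line this follows by completing a square in the matrix bridge \cite{Gui04,Kos25}. On a compact group we obtain it from the holonomy of a Brownian sheet, a tool used in \cite{Fre84,DH99}.
\item{{\bf [I2]}} The kernel of Dyson's model is close to a sine kernel, uniformly in the initial configuration. We use Biane's curve \cite{Bia97} as a contour, as in \cite{Shc09,CNV19}, with estimates that remain valid at degenerate saddle points.
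\item{{\bf [I3]}} The random density produced by the mixture is concentrated and is stable under changes of the pins. This is shown by the method of characteristics \cite{HL19,vSW19,AL22} and by the superposition argument of dimer theory (see \cite{She05}).
\end{description}

Section \ref{s2} defines the processes and proves {\bf [I1]}. Section \ref{s3} states the main results and proves {\bf [I2]}. Section \ref{s4} proves {\bf [I3]} and completes the proofs. Section \ref{s5} describes what remains open, and Appendix \ref{app} contains an elementary comparison of determinantal processes.

\section{Noncolliding Brownian Bridges and Compact Groups}\label{s2}

\subsection{Boundary conditions}

Let $0<r<\infty$, and let $S$ be the circle $\R/2\pi r\Z$ or the interval $[0,\pi r]$.

For the circle, let $\cW$ be the group of translations by $2\pi r\Z$. Let $\epsilon$ be its character with value $(-1)^{N-1}$ on a generator, and put $\epsilon_0=0$.

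For the interval, let $\alpha_0,\alpha_1\in\{0,1\}$ specify the walls at $0$ and $\pi r$, with $1$ for absorbing and $0$ for reflecting. Let $\cW$ be generated by the reflections in the two walls. Let $\epsilon$ be the character with values $(-1)^{\alpha_0}$ and $(-1)^{\alpha_1}$ on them, and put $\epsilon_0=(-1)^{\alpha_0}$.

Set
\[
p_s(x,y)=\frac{e^{-(x-y)^2/2s}}{\sqrt{2\pi s}},\qquad
p^S_s(x,y)=\sum_{g\in\cW}\epsilon(g)\,p_s(gx,y).
\]
A {\it configuration} consists of $N$ points of $S$, listed in increasing order. It is {\it regular} if the points are distinct and none lies on a wall. For regular pins $a,b$, the positions $X=(X_1,\dots,X_N)$ of the bridges at time $t$ have the Karlin--McGregor density
\begin{equation}
\frac{\det[p^S_t(a_j,x_k)]\,\det[p^S_{t_*-t}(x_j,b_k)]}{\det[p^S_{t_*}(a_j,b_k)]},
\label{KM}
\end{equation}
and $\Xi_t=\sum_j\delta_{X_j}$; see \cite[Section 4]{Kat19}.

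Put $e(z)=\sin^{\alpha_0}(z/2r)\cos^{\alpha_1}(z/2r)$. For the circle and the interval respectively, define
\[
h(x)=\prod_{j<k}\sin\frac{x_k-x_j}{2r},\qquad
h(x)=\prod_je(x_j)\prod_{j<k}\Big(\cos\frac{x_j}r-\cos\frac{x_k}r\Big).
\]
On the circle, let $V_N$ be the span of the functions $e^{i(n-(N+1)/2)z/r}$, $1\le n\le N$. On the interval, let it be the span of $e(z)\cos^{n-1}(z/r)$, $1\le n\le N$. Thus $V_N$ is spanned by the $N$ lowest eigenfunctions of $p^S_s$. The function $h$ is proportional to the determinant of a basis of $V_N$, so $\frac12\nabla^2h=-Eh$ for a constant $E$. {\it Dyson's model} in $S$ is the Markov process with transition law and generator
\begin{equation}
P_s(m,dx)=e^{Es}\frac{h(x)}{h(m)}\det[p^S_s(m_j,x_k)]\,dx,\qquad
\cL f=h^{-1}\big(\tfrac12\nabla^2+E\big)(hf).
\label{Dyson}
\end{equation}
The factors $h$ cancel in its bridges, which therefore have the density (\ref{KM}).

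We use the following classical consequence of Weyl's character formula (see \cite{HW96} for the circle). Let $\mathcal G={\rm U}(N)$ for the circle. Let $\mathcal G={\rm Sp}(N)$, ${\rm SO}(2N+1)$, ${\rm SO}(2N)$ for $(\alpha_0,\alpha_1)=(1,1),(1,0),(0,0)$, respectively. The case $(0,1)$ is the mirror image of $(1,0)$. Write the eigenvalues as $e^{ix_j/r}$ for ${\rm U}(N)$ and as $e^{\pm ix_j/r}$ otherwise, omitting the trivial eigenvalue of ${\rm SO}(2N+1)$. Give $\mathcal G$ the bi-invariant metric that restricts to $\sum_j dx_j^2$ on the maximal torus. Then the eigenangles $x$ of Brownian motion on $\mathcal G$ form the process (\ref{Dyson}).

The heat kernel of $\mathcal G$ is smooth and positive. Hence (\ref{KM}) and (\ref{Dyson}) extend continuously to all configurations $a,b,m$, and this defines $\Xi_t$ for arbitrary pins. The line and the half-line are included as the case $r=\infty$; their densities are the limits of (\ref{KM}) as $r\to\infty$ with fixed pins.

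\subsection{Gaussian divisibility}

\begin{thm}\label{div}
Let $r<\infty$. For all pins $a,b$, all $t\in(0,t_*)$ and all $0<\sigma\le\sigma_*$, there is a probability measure $\mu$ on configurations such that
\[
\bP(X\in dx)=\int P_\sigma(m,dx)\,\mu(dm).
\]
If $\sigma<\sigma_*$, then $\mu$ can be chosen so that $m$ is almost surely regular.
\end{thm}

\begin{proof}
For a continuous semimartingale $(B_u)_{0\le u\le1}$ in the Lie algebra of $\mathcal G$, solve the Stratonovich equation $dg^B=g^B\circ dB$ with $g^B_0=I$, and put $\cE(B)=g^B_1$. If $B$ is a Brownian motion of variance $s$, then $\cE(B)$ has the heat kernel law $\nu_s$.

Let $B$ and $Z$ be independent Brownian motions, and put $\widetilde Z=\int{\rm Ad}(g^B)\,dZ$. The product rule gives
\begin{equation}
\cE(B+Z)=\cE(\widetilde Z)\,\cE(B).
\label{factor}
\end{equation}
Since ${\rm Ad}$ is orthogonal, $\widetilde Z$ has the law of $Z$ and is independent of $B$.

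Now take independent Brownian motions $B_1,B_2$ of variances $t$ and $t_*-t$, and an element $g_a$ with eigenangles $a$. Put
\[
U=\cE(B_1)g_a,\qquad U_*=\cE(B_1+B_2)g_a .
\]
By (\ref{factor}), $(U,U_*)$ has the law of Brownian motion on $\mathcal G$, started at $g_a$, at the times $t$ and $t_*$. Next write
\[
B_1=B+Z,\qquad B=\frac t{t_*}(B_1+B_2).
\]
Then $Z$ is a Brownian motion of variance $\sigma_*$, and a covariance computation shows that it is independent of $B$. A second use of (\ref{factor}) gives $U=\cE(\widetilde Z)V$ with $V=\cE(B)g_a$. Both $V$ and $U_*$ are functions of $B$. So $\cE(\widetilde Z)$ has law $\nu_{\sigma_*}$ and is independent of $(V,U_*)$.

Condition on the eigenangles of $U_*$ being $b$, and let $\mu$ be the conditional law of the eigenangles of $V$. This proves the assertion for $\sigma=\sigma_*$ and almost every $b$. The mixtures of the laws $P_{\sigma_*}(m,\cdot)$ form a weakly compact set, and (\ref{KM}) is continuous in $b$. Hence the assertion holds for every $b$. For $\sigma<\sigma_*$, replace $\mu$ by $\mu P_{\sigma_*-\sigma}$, which is absolutely continuous.
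\end{proof}

\section{Universality of the Sine Kernels}\label{s3}

\subsection{Main results}

Let $\rho^{(n)}_t$ be the correlation functions of $\Xi_t$. Extend $\rho^{(1)}_t$ to a $\cW$-invariant function on $\R$, which for the half-line means an even function. The mean density at $x_0$ on the scale $\eta$ is
\[
\varrho_\eta=\varrho_\eta(x_0)=\frac1\pi\int_\R\frac{\eta\,\rho^{(1)}_t(x)}{(x-x_0)^2+\eta^2}\,dx .
\]
On the interval we assume $x_0\le\pi r/2$, which loses nothing by symmetry. Put $J=[x_0-A,x_0+A]\cap S$. Let $d_J$ be the total variation distance between the restrictions of two point processes to $J$.

\begin{thm}\label{main}
For all $\Lambda,A\ge1$ there are constants $\sigma_0$, $C$ and $C_n$, $n\ge1$, with the following property. Take any $N$, any $r\in(0,\infty]$, any of the boundary conditions, any pins $a,b$, any $0<t<t_*$ and any $x_0$. Let
\[
\sigma_0\le\sigma<\sigma_*,\qquad \sigma\le r^{6/5},\qquad \sigma^{4/7}\le\eta\le\sigma .
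\]
{\rm (i)} If $\varrho_\sigma(x_0)\le\Lambda$, then
\[
d_J\big(\Xi_t,\Xi^{\sin}_{\varrho_\eta}\big)+|\varrho_\eta-\varrho_{\sigma^{4/7}}|\le C(\eta/\sigma)^{1/3}.
\]
{\rm (ii)} If $N\le\Lambda\min\{\sigma,r\}$, then the conclusion of {\rm (i)} holds at every $x_0$, and
\[
\sup_{J^n}\Big|\rho^{(n)}_t(x_1,\dots,x_n)-\det[\cK_{\varrho_\eta}(x_j,x_k)]\Big|\le C_n(\eta/\sigma)^{1/3}.
\]
\end{thm}

The choice $\eta=\sigma^{4/7}$ gives the error $C\sigma^{-1/7}$. The hypothesis in (i) says only that the unit of length is not much larger than the local spacing. In the usual macroscopic scaling it holds automatically, and we obtain the following.

\begin{thm}\label{macro}
Fix $0<t<t_*$ and a circle, interval, line or half-line, with any of the boundary conditions. Consider $N$ noncolliding bridges of variance $1/N$ per unit time, with arbitrary pins depending on $N$. Pass to any subsequence along which $\bE[N^{-1}\sum_j\delta_{X_j}]$ converges vaguely. Then the limit has a continuous density $\varrho(\cdot)$, and
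\[
\sum_j\delta_{N(X_j-x)}\longrightarrow\Xi^{\sin}_{\varrho(x)}
\]
at every interior point $x$ (with $\epsilon_0=0$) and at a wall $x=0$ (with $\epsilon_0=(-1)^{\alpha_0}$). The convergence holds in total variation on bounded sets, and locally uniformly for all correlation functions.
\end{thm}

The next theorem concerns the limit of \cite{Kat19}. Let $r<\infty$, and normalize the density to one, so that $N=|S|$. The {\it discrepancy} of the pins is
\[
D=\max_{c\in\{a,b\}}\ \sup_I\big|\#(c\cap I)-|I|\big|,
\]
where $I$ runs over closed arcs or subintervals of $S$. Always $1\le D\le N$.

\begin{thm}\label{relax}
{\rm (i)} For all pins, all boundary conditions, all $0<t<t_*$ and all $x_0$,
\[
d_J\big(\Xi_t,\Xi^{\sin}_1\big)\le C\big\{(D/\sigma_*)^{1/7}+N^{-1/35}\big\},
\]
where $C$ depends only on $A$.

{\rm (ii)} The condition $D=o(\sigma_*)$ cannot be weakened. For every $\varepsilon>0$ there is $c>0$ such that, for all large $N$, there are $t_*=2t$, pins on the circle with $D\le\varepsilon\sigma_*$, and a point $x_0$, for which $d_J(\Xi_t,\Xi^{\sin}_1)\ge c$ with $A=1$.
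\end{thm}

\noindent{\bf Remark 1} \,
The seven families of \cite{Kat19} have $D=O(1)$. There the sine kernels are reached at $t=t_*/2$ by letting first $N\to\infty$ and then $t_*\to\infty$. In Theorem \ref{relax} the pins are arbitrary, and $N$, $t$, $t_*-t$ may diverge at any relative speeds.

\subsection{Correlation kernels of Dyson's model}

For a configuration $m$ define, on the circle and the interval respectively,
\[
F_m(z)=\prod_j\sin\frac{z-m_j}{2r},\qquad
F_m(z)=e(z)\prod_j\Big(\cos\frac zr-\cos\frac{m_j}r\Big).
\]
The zeros $\xi$ of $F_m$ are the points $gm_j$, $g\in\cW$, and the images of the absorbing walls. Put $G_m=-F_m'/F_m=\sum_\xi(\xi-z)^{-1}$, summed symmetrically. In the rest of this section $m$ is regular, and we drop it from the notation.

Following Biane \cite{Bia97}, set
\[
H(z)=z-\sigma G(z),\qquad \beta(z)=1-\sigma\sum_\xi|\xi-z|^{-2},
\]
so that $\im H(z)=\beta(z)\im z$. Let $v(u)=\inf\{y>0:\beta(u+iy)\ge0\}$. The function $v$ is continuous, $\cW$-invariant, and positive at each $\xi$. The set $\{v>0\}$ has finitely many components per period, and on it $v$ is real analytic and $\beta(u+iv(u))=0$. Let $\Gamma_+$ be the graph of $v$, and let $\Omega=\{u+iy:y\ge v(u)\}$.

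For $z,z'\in\Omega$ we have $H(z)-H(z')=(z-z')q(z,z')$, where
$q(z,z')=1-\sigma\sum_\xi(\xi-z)^{-1}(\xi-z')^{-1}$.
The Cauchy--Schwarz inequality and the expansion of $|(\xi-z)^{-1}-(\xi-\overline{z'})^{-1}|^2$ give
\begin{equation}
|q|\le2,\qquad
2\re q=\beta(z)+\beta(z')+\sigma|z-\overline{z'}|^2\sum_\xi\frac1{|\xi-z|^2|\xi-z'|^2}.
\label{q}
\end{equation}
Hence $H$ is injective on $\Omega$. It is real on $\Gamma_+$, and $H(z)-z$ is bounded on $\Omega$. So $H$ is a homeomorphism of $\Omega$ onto the closed upper half-plane, and we denote its inverse by $\omega$. For $z,z'\in\Gamma_+$,
\begin{equation}
(H(z)-H(z'))\re(z-z')=|z-z'|^2\re q(z,z'),
\label{mono}
\end{equation}
so $H$ increases along $\Gamma_+$.

The following length bound expresses the hyperbolic convexity of $\Omega$; compare \cite{BF83}.

\begin{lem}\label{length}
The part of $\Gamma_+$ above a compact interval $I$ has length at most $4(|I|+\max_Iv-\min_Iv)$.
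\end{lem}

\begin{proof}
The sum $\sum_\xi(s-2u\xi+\xi^2)^{-1}$ is convex in $(u,s)$ and decreasing in $s$ on $\{s>u^2\}$. Therefore $u^2+v(u)^2$ is locally convex where $v>0$. With $\theta=\arctan v'$, this says $v\theta'\ge-1$. Hence
\[
\big((v-\min_Iv)\,\theta\big)'\ge v'\theta-1\ge\frac\pi4(|v'|-1)-1 .
\]
The function $(v-\min_Iv)\theta$ is continuous on $I$, and the inequality is trivial on intervals where $v=0$. Integrating gives $\int_I|v'|\le4(\max_Iv-\min_Iv)+(1+4/\pi)|I|$.
\end{proof}

Fix $x_0$ and write
\[
w_0=u_0+iv_0=\omega(x_0),\qquad \widehat\rho=\frac{v_0}{\pi\sigma}.
\]
Let $\Gamma$ be the positively oriented boundary of $\{|\im z|<v(\re z)\}$. On the circle and the interval respectively, put
\[
\chi(w,z)=\frac1{2r\sin\{(w-z)/2r\}},\qquad
\chi(w,z)=\frac1{2r}\Big(\cot\frac{w-z}{2r}-\cot\frac{w+z}{2r}\Big).
\]

\begin{lem}\label{kernel}
The law $P_\sigma(m,\cdot)$ is determinantal with kernel $K_0+K_1$, where
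\begin{align*}
K_0(x,y)&=\sum_{g\in\cW}\epsilon(g)\,
e^{\{(u_0-x)^2-(gu_0-x)^2\}/2\sigma}\,
\frac{\sin\{\pi\widehat\rho\,(g^{-1}x-y)\}}{\pi(g^{-1}x-y)},\\
K_1(x,y)&=\frac{\gamma(x)}{\gamma(y)}\frac1{(2\pi i)^2\sigma}
\int_{u_0+i\R}dw\int_\Gamma dz\,
e^{\{(w-y)^2-(z-x)^2\}/2\sigma}\frac{F(w)}{F(z)}\chi(w,z),
\end{align*}
and $\gamma(x)=e^{(u_0-x)^2/2\sigma}$.
\end{lem}

\begin{proof}
We use Lagrange interpolation, as in \cite{Joh01,Kat14}. The functions $\Phi_j(w)=F(w)\chi(w,m_j)/F'(m_j)$ lie in $V_N$ and satisfy $\Phi_j(m_k)=\delta_{jk}$. Put
\[
\Psi_j(y)=\frac1{i\sqrt{2\pi\sigma}}\int_{u_0+i\R}e^{(w-y)^2/2\sigma}\Phi_j(w)\,dw .
\]
This transform multiplies $e^{ikw}$ by $e^{\sigma k^2/2}$. So the $\Psi_j$ form a basis of $V_N$, and $\int_Sp^S_\sigma(m_k,y)\Psi_j(y)\,dy=\delta_{jk}$. By (\ref{Dyson}) the law is a biorthogonal ensemble, and its kernel is $\sum_jp^S_\sigma(m_j,x)\Psi_j(y)$ \cite[Appendix C]{Kat19}.

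The form $\chi(w,z)\,dz/F(z)$ is multiplied by $\epsilon(g)$ under $z\mapsto gz$. It has no pole at the images of the walls, because $\chi$ vanishes there. Hence $\sum_jp^S_\sigma(m_j,x)\Phi_j(w)$ is the sum of the residues of
$p_\sigma(z,x)F(w)\chi(w,z)/F(z)$
at the zeros of $F$. The other poles are the points $z=gw$, with residues $-\epsilon(g)p_\sigma(gw,x)$. For $\re w=u_0$ they lie inside $\Gamma$ exactly when $|\im w|<v_0$. Thus
\[
\sum_jp^S_\sigma(m_j,x)\Phi_j(w)
=\frac1{2\pi i}\int_\Gamma p_\sigma(z,x)\frac{F(w)}{F(z)}\chi(w,z)\,dz
+{\bf 1}(|\im w|<v_0)\sum_g\epsilon(g)p_\sigma(gw,x).
\]
Integrate in $w$ and multiply by $\gamma(x)/\gamma(y)$, which changes no determinant. The two terms become $K_1$ and $K_0$.
\end{proof}

\subsection{Uniform asymptotics}

The only property of $m$ that we need is a bound on
\[
\lambda=\frac{\im z_*}\sigma=1+\im G(z_*),\qquad z_*=\omega(x_0+i\sigma).
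\]

\begin{prop}\label{asym}
Let $\lambda\le\Lambda_1$ and $\sigma\le r^{6/5}$, and let $\sigma$ be large in terms of $\Lambda_1$ and $A$. Then $\widehat\rho\le C$, and
\begin{align}
|\im G(\omega(x_0+i\eta))-\pi\widehat\rho|&\le C(\eta/\sigma)^{1/3},\qquad 0<\eta\le\sigma,
\label{holder}\\
\sup_{x,y\in J}|K_0(x,y)+K_1(x,y)-\cK_{\widehat\rho}(x,y)|&\le C\sigma^{-1/6}\log\sigma .
\label{Kasym}
\end{align}
Here and in the proof, the constants $c,C>0$ depend only on $\Lambda_1$ and $A$.
\end{prop}

\begin{proof}
{\it Step 1: a lower bound for $\re q$.}
Since $\beta(z_*)=1/\lambda$, (\ref{q}) gives $|w_0-z_*|\le2\lambda\sigma$. In particular $v_0\le3\Lambda_1\sigma$ and $\widehat\rho\le C$.

Let $z'\in\Omega$ with $|z'-w_0|\le\sigma$, so that $|z'-z_*|\le3\Lambda_1\sigma$. Choose $R>3\Lambda_1$ with
$(1-1/\Lambda_1)(1-3\Lambda_1/R)^{-2}\le1-1/(2\Lambda_1)$.
Comparing with $z_*$, we see that the zeros with $|\xi-z_*|>R\sigma$ contribute at most $1-1/(2\Lambda_1)$ to $\sigma\sum|\xi-z'|^{-2}$. Therefore
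\begin{equation}
\beta(z')+\sigma\sum_{|\xi-z_*|\le R\sigma}|\xi-z'|^{-2}\ge\frac1{2\Lambda_1}.
\label{near}
\end{equation}
The zeros in this sum satisfy $|\xi-z|\le C\sigma+|z-\overline{z'}|$, and $|z-\overline{z'}|\ge|z-z'|$ for $z\in\Omega$. So (\ref{q}) yields
\begin{equation}
\re q(z,z')\ge c\min\{1,|z-z'|^2/\sigma^2\},\qquad z\in\Omega .
\label{req}
\end{equation}
Put $\kappa(d)=d\min\{1,d^2/\sigma^2\}$. By (\ref{req}), (\ref{mono}) and $|q|\le2$,
\begin{equation}
|H(z)-H(z')|\ge c\kappa(|z-z'|),\qquad
|\re(z-z')|\ge c\kappa(|z-z'|)\ \text{ if } z,z'\in\Gamma_+ .
\label{kappa}
\end{equation}
The first inequality gives $|\omega(x_0+i\eta)-w_0|\le C\sigma^{2/3}\eta^{1/3}$. Since $\im\omega(\zeta)=\im\zeta+\sigma\im G(\omega(\zeta))$, we obtain (\ref{holder}).

\smallskip
{\it Step 2: decay along the contours.}
Put $\ell=\sigma^{5/6}\le r$ and
\[
\varphi(z)=\re\frac{(z-x_0)^2}{2\sigma}+\log|F(z)|-\re\frac{(w_0-x_0)^2}{2\sigma}-\log|F(w_0)| .
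\]
Then $\varphi(\bar z)=\varphi(z)$ and $\varphi(w_0)=0$. Locally $\varphi$ is the real part of a primitive of $(H-x_0)/\sigma$.

Along $\Gamma_+$ we have $d\varphi=(H-x_0)\,du/\sigma$, so $\varphi$ increases as $z$ moves away from $w_0$. Suppose that $d=|z-w_0|\ge2\ell$. Choose $z'\in\Gamma_+$ between $w_0$ and $z$ with $|z'-w_0|=\ell$. By (\ref{kappa}),
\[
\varphi(z)\ge\sigma^{-1}|H(z')-x_0|\,|\re(z-z')|\ge c\sigma^{-1}\kappa(\ell)\kappa(d/2)\ge cd\ell^5/\sigma^5=cd/\ell .
\]
Thus $\varphi(z)\ge c(|z-w_0|/\ell-2)$ on $\Gamma_+$. For large $\sigma$, $x\in J$ and $z=u+iv(u)$, it follows that
\begin{equation}
e^{-\varphi(z)+(u-u_0)(x-x_0)/\sigma}\le Ce^{-\varphi(z)/2}\le Ce^{-c|z-w_0|/\ell}.
\label{zdecay}
\end{equation}

On the line $w=u_0+is$, $s>0$, we have $\partial_s\varphi=-\im H(w)/\sigma=-s\beta(w)/\sigma$. So $\varphi$ is maximal at $s=v_0$. For $s\ge v_0+\ell$, (\ref{req}) gives
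\[
-\partial_s\varphi=(s-v_0)\re q(w,w_0)/\sigma\ge c\ell^3/\sigma^3\ge c/\ell .
\]
For $s<v_0$ we have $\beta(w_0)=0$, and (\ref{near}) gives
\[
-\beta(w)=\sigma(v_0^2-s^2)\sum_\xi|\xi-w|^{-2}|\xi-w_0|^{-2}\ge c(v_0^2-s^2)/\sigma^2 .
\]
Integrating, $\varphi(w)\le-c(v_0-s)^4/\sigma^3$ in this case. Altogether,
\begin{equation}
e^{\varphi(u_0+is)}\le Ce^{-c||s|-v_0|/\ell},\qquad s\in\R .
\label{wdecay}
\end{equation}

\smallskip
{\it Step 3: the term $K_1$.}
Write $z=u\pm iv(u)$ and $w=u_0+is$. Including the factor $\gamma(x)/\gamma(y)$, the modulus of the integrand is
\[
e^{\varphi(w)-\varphi(z)+(u-u_0)(x-x_0)/\sigma}|\chi(w,z)| .
\]
Let $\delta(u)=\dist(u,\cW u_0)$. Then
$|\chi(w,z)|\le C/r+C/\{\delta(u)+||s|-v(u)|\}$.
By (\ref{wdecay}) and $\ell\le r$,
\[
\int_\R e^{\varphi(w)}|\chi(w,z)|\,ds\le C\log\sigma+C\log^+(1/\delta(u)).
\]

The set $\{\varphi\le k\}\cap\Gamma_+$ is an arc within distance $C(k+1)\ell$ of $w_0$. By Lemma \ref{length} its length is at most $C(k+1)\ell$. Hence $\int_{\Gamma_+}e^{-\varphi/2}|dz|\le C\ell$.

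By (\ref{kappa}) and Lemma \ref{length}, the arc above $[u_0-s,u_0+s]$ has length at most $C\sigma^{2/3}s^{1/3}$ for $s\le1$. Hence
$\int_{\Gamma_+}\log^+(1/|u-u_0|)\,|dz|\le C\sigma^{2/3}$.
By symmetry the same holds with $gu_0$ in place of $u_0$. The orbit $\cW u_0$ consists of at most two arithmetic progressions of step $2\pi r\ge\ell$, so
\begin{equation}
\sum_{g\in\cW}e^{-c|gu_0-u_0|/\ell}\le C.
\label{orbit}
\end{equation}
Using (\ref{zdecay}), we conclude that $|K_1|\le C\sigma^{-1}(\ell\log\sigma+\sigma^{2/3})\le C\sigma^{-1/6}\log\sigma$.

\smallskip
{\it Step 4: the term $K_0$.}
The identity element of $\cW$ gives the first term of $\cK_{\widehat\rho}$. The modulus $|F|$ is invariant under $\cW$ and under conjugation. So the exponential factor attached to $g$ equals the left side of (\ref{zdecay}) at $z=gu_0+iv_0$. If $g$ is neither the identity nor the reflection in $0$, then $|g^{-1}x-y|\ge r$. By (\ref{orbit}) these terms sum to $O(1/r)$.

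On the interval there remains the term
\[
\epsilon_0\,e^{-2u_0x/\sigma}\,\frac{\sin\{\pi\widehat\rho(x+y)\}}{\pi(x+y)} .
\]
By symmetry $H(iv(0))=0$. Hence $u_0\ge0$, and (\ref{kappa}) gives $u_0\le C(x_0+\sigma^{2/3}x_0^{1/3})$. Replacing the exponential by $1$ costs at most $\min\{u_0/\sigma,1/x\}$. The first quantity is $O(\sigma^{-1/4})$ if $x_0\le\sigma^{1/4}$, and the second is $O(\sigma^{-1/4})$ otherwise. This proves (\ref{Kasym}).
\end{proof}

\section{Identification of the Local Density}\label{s4}

\subsection{Random characteristics}

The density $\widehat\rho$ is a function of the hidden configuration $m$. The next lemma relates it to the observed configuration.

\begin{lem}\label{char}
Let $X$ have law $P_\sigma(m,\cdot)$, and let $\zeta=x_0+i\eta$ with $\eta>0$. There is a random variable $\Delta\ge0$ with $\bE\Delta^2\le C/\eta^2$ such that, on the event $\sigma\Delta\le\eta/4$,
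\[
|\im G_X(\zeta)-\im G_m(\omega(\zeta))|\le C\Delta\Big(1+\frac\sigma\eta\im G_m(\omega(\zeta))\Big).
\]
The constant $C$ is absolute.
\end{lem}

\begin{proof}
For $\im z>0$, $G_x(z)$ is a smooth function of the group element with eigenangles $x$. So It\^o's formula applies to it along Dyson's model $X(s)$, $0\le s\le\sigma$. Below, primes denote $\partial_z$, and $\partial_j=\partial/\partial x_j$.

Up to a constant factor, $h(x)F_x(z)$ is the function $h$ for the $N+1$ points $(x,z)$. It is therefore an eigenfunction of the Laplacian in $(x,z)$, and $\cL F=-\frac12F''+{\rm const}\cdot F$. Since $F''/F=G^2-G'$, this gives
\[
\cL G=GG'-\tfrac12G''-\sum_j(\partial_j\log F)(\partial_jG).
\]

Put $y=\im z$. Then $|G''|\le2\im G/y^2$. Each $\partial_j\log F$ is a sum of at most two terms $\pm(2r)^{-1}\cot\{(z\mp x_j)/2r\}$. For real $x$ we have
\[
\Big|\frac1{4r^2\sin^2\{(z-x)/2r\}}\Big|=\frac1{r\sinh(y/r)}\im\Big(-\frac1{2r}\cot\frac{z-x}{2r}\Big).
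\]
It follows that
\[
|\partial_j\log F|\le\frac{\coth(y/2r)}r,\qquad
|\partial_jG|\le\frac2{y^2},\qquad
\sum_j|\partial_jG|\le\frac{\im G}{r\sinh(y/r)} .
\]
Consequently
\begin{equation}
|\cL G-GG'|\le\frac{3\im G}{y^2},\qquad \sum_j|\partial_jG|^2\le\frac{2\im G}{y^3}.
\label{ito}
\end{equation}

Solve $dz_s=-G_{X(s)}(z_s)\,ds$ with $z_0=\omega(\zeta)$. Stop at time $\sigma$, or earlier if $y_s=\im z_s$ reaches $\eta/2$. Let $\Delta$ be the supremum of $|G_{X(s)}(z_s)-G_m(z_0)|$ up to this time. The term $GG'$ cancels in the drift of $G_{X(s)}(z_s)$, and $dy_s=-\im G\,ds$. By (\ref{ito}), the remaining drift has total variation at most $3\int_{\eta/2}^\infty y^{-2}dy$. The martingale part has quadratic variation at most $2\int_{\eta/2}^\infty y^{-3}dy$. Doob's inequality gives $\bE\Delta^2\le C/\eta^2$.

The point $z_s$ stays within $\sigma\Delta$ of $z_0-sG_m(z_0)$. The latter has imaginary part at least $\eta$, and equals $\zeta$ at $s=\sigma$. So if $\sigma\Delta\le\eta/4$, the flow reaches time $\sigma$ and $|z_\sigma-\zeta|\le\sigma\Delta$. Harnack's inequality gives $\im G_X(\zeta)=(1+O(\sigma\Delta/\eta))\im G_X(z_\sigma)$, and the lemma follows.
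\end{proof}

\subsection{Superposition of two systems of paths}

For two configurations put $D(a,a')=\sup_I|\#(a\cap I)-\#(a'\cap I)|$.

\begin{lem}\label{loops}
Let $\Xi_t$ and $\Xi'_t$ have regular pins $(a,b)$ and $(a',b')$, all other parameters being equal. For every arc or subinterval $I$,
\[
|\bE\,\Xi_t(I)-\bE\,\Xi_t'(I)|\le D(a,a')+D(b,b'),\qquad \Var\Xi_t(I)\le\bE\,\Xi_t(I).
\]
\end{lem}

\begin{proof}
Let $\delta=\pi r/M$ with $M$ a large integer. Take the vertices $(j\delta,n\delta^2)\in S\times[0,t_*]$ with $j+n$ even, and the edges $(j,n)\to(j\pm1,n+1)$, of weight $1/2$. Delete the vertices on an absorbing wall, and give weight $1$ to the edges leaving a reflecting wall. Round the pins monotonically to the first and last levels; this does not increase the discrepancies. Choose a family of $N$ vertex-disjoint paths joining them, with probability proportional to the product of the edge weights.

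By the Lindstr\"om--Gessel--Viennot formula (see \cite{Ful04} for the cylinder), the positions at the level nearest $t$ have the law (\ref{KM}), with the Gaussian kernel replaced by the binomial one. By the local limit theorem this law converges to (\ref{KM}) as $M\to\infty$. So it suffices to treat the discrete model.

Split each vertex into an entrance and an exit, joined by a short vertical edge of weight $1$. Take independent families $\Pi,\Pi'$ for the two pairs of pins, and regard them as flows. In $\Pi-\Pi'$, every vertex has at most one incoming and one outgoing edge. Hence $\Pi-\Pi'$ is a disjoint union of oriented simple loops and of open paths ending on the bottom or the top. The difference of the two counts in $I$ is the signed number of crossings of the horizontal segment $I$ by these curves.

Reversing a loop exchanges its edges between $\Pi$ and $\Pi'$. This gives another admissible pair with the same total weight. So, given everything else, the orientations of the loops are independent and uniform. A simple loop separates the strip or cylinder, so its signed number of crossings is $0$ or $\pm1$.

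If the pins agree there are no open paths. Then $\bE(\Xi_t(I)-\Xi'_t(I))^2$ is the expected number of loops with a nonzero contribution. This is at most $\bE(\Xi_t(I)+\Xi'_t(I))$, which proves the variance bound.

In general the loops contribute zero on average. The open paths are the level lines of an integer-valued height function. It is single-valued on the cylinder as well, since the net flux through a horizontal circle is $N-N=0$. Every component of the complement of the open paths touches the bottom or the top. The heights on the bottom form an integer interval of length at most $D(a,a')$, and those on the top form one of length at most $D(b,b')$. The heights on the two sides of an open path occur together at its endpoint, so these two intervals intersect. Hence the height function oscillates by at most $D(a,a')+D(b,b')$. This bounds the contribution of the open paths.
\end{proof}

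Define
\[
Y_\eta=\frac1\pi\sum_{j}\sum_{g\in\cW}\frac\eta{(gX_j-x_0)^2+\eta^2}.
\]
Then
\begin{equation}
\bE Y_\eta=\varrho_\eta,\qquad \frac1\pi\im G_X(x_0+i\eta)=Y_\eta+O(1/\eta+1/r),
\label{Y}
\end{equation}
where the error comes from the absorbing walls.

Let $n_s$ be the number of points $gX_j$ in $[x_0-s,x_0+s]$. It is a constant plus at most two counts $\Xi_t(I)$. Moreover $Y_\eta=\int_0^\infty n_s\,f(s)\,ds$, where $f(s)=2\eta s/\{\pi(s^2+\eta^2)^2\}$ has integral $1/(\pi\eta)$. Lemma \ref{loops} and the Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}
\Var Y_\eta\le\frac{2\varrho_\eta}\eta,\qquad
|\varrho_\eta-\varrho'_\eta|\le\frac{D(a,a')+D(b,b')}\eta .
\label{conc}
\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
All estimates below are uniform in $r$ and in the pins. By continuity we may therefore assume that $r<\infty$ and that the pins are regular. By Theorem \ref{div}, we can realize $X$ by first sampling a regular $m$ and then running Dyson's model for time $\sigma$. Now $\lambda$ and $\widehat\rho$ are random variables, determined by $m$.

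(i) Apply Lemma \ref{char} with $\eta=\sigma$, and use (\ref{Y}). Given $m$, with probability at least $1/2$ we have $\pi Y_\sigma\ge\lambda/2-C$. Hence, for a suitable $\Lambda_1=\Lambda_1(\Lambda)$,
\[
\bP(\lambda>\Lambda_1)\le2\,\bP(Y_\sigma>\Lambda+1)\le C/\sigma,
\]
by (\ref{conc}) and Chebyshev's inequality.

Now let $\sigma^{4/7}\le\eta\le\sigma$, and put $\theta=(\eta/\sigma)^{1/3}\ge\sigma^{-1/7}$. The event $\mathcal A=\{\lambda\le\Lambda_1,\ \sigma\Delta\le\eta/4\}$ fails with probability at most $C(1/\sigma+\sigma^2/\eta^4)\le C\sigma^{-2/7}$. On $\mathcal A$, Lemma \ref{char}, (\ref{holder}) and (\ref{Y}) give
\[
|Y_\eta-\widehat\rho|\le C(\theta+\sigma\Delta/\eta).
\]
In particular $Y_\eta\le C$ on $\mathcal A$. Chebyshev's inequality then gives $\varrho_\eta\le C+2(2\varrho_\eta/\eta)^{1/2}$, so $\varrho_\eta\le C$. Using (\ref{conc}) once more, we obtain
\begin{equation}
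\bE\big[|\widehat\rho-\varrho_\eta|;\ \lambda\le\Lambda_1\big]
\le C\big(\theta+\sigma/\eta^2+\eta^{-1/2}+\sigma^{-2/7}\big)\le C\theta .
\label{rhohat}
\end{equation}
Applying this to $\eta$ and to $\sigma^{4/7}$ gives $|\varrho_\eta-\varrho_{\sigma^{4/7}}|\le C\theta$.

Note that $|\partial_\varrho\cK_\varrho|\le2$. Given $m$ with $\lambda\le\Lambda_1$, Proposition \ref{asym} therefore shows that the kernel of $X$ differs from $\cK_{\varrho_\eta}$ on $J^2$ by at most
$C\sigma^{-1/6}\log\sigma+2|\widehat\rho-\varrho_\eta|$.
Apply Lemma \ref{TV}, average over $m$, and use (\ref{rhohat}).

(ii) For every configuration, $\im G(z)\le CN(1/\im z+1/r)$. So $Y_\sigma$ and $\lambda$ are bounded deterministically, and there is no exceptional set of $m$. The bound on correlation functions in Lemma \ref{TV} can then be averaged over $m$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{macro}]
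Multiply lengths and times by $N$. The bridges then have unit variance, and $r$ and $\sigma_*$ are proportional to $N$, unless $r=\infty$. So Theorem \ref{main}(ii) applies with $\sigma=\sigma_*/2$.

For a small fixed $\varepsilon$, $\varrho_{\varepsilon N}(Nx)$ converges to the Poisson integral $\varrho^\varepsilon(x)$ of the $\cW$-invariant extension of the limit measure, evaluated at $x+i\varepsilon$. By Theorem \ref{main}, $\sup_x|\varrho^\varepsilon(x)-\varrho^{\varepsilon'}(x)|\le C\varepsilon^{1/3}$ for $\varepsilon'<\varepsilon$. Thus $\varrho^\varepsilon$ converges uniformly as $\varepsilon\to0$, and its limit is a continuous density of the limit measure.

Now take $\eta=\varepsilon N$ in Theorem \ref{main}, and let $N\to\infty$ and then $\varepsilon\to0$. At an interior point the second term of (\ref{sine}) is $O(1/N)$, and Lemma \ref{TV} allows us to drop it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relax}]
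(i) We may assume that the pins are regular. Put $\sigma=\min\{\sigma_*/2,r^{6/5}\}$. We may also assume $\sigma\ge\max\{\sigma_0,D\}$, since otherwise the claimed bound is trivial for large $C$.

We compare with the pins $a'_j=b'_j=j-1/2$. We claim that for these pins
\begin{equation}
\varrho'_\eta=1+O(1/\eta+1/r),\qquad 1\le\eta\le\sigma .
\label{lattice}
\end{equation}
On the circle this follows from invariance under rotation by $1$.

On the interval we use biorthogonal theta functions, as in \cite[Lemma 2.1]{Kat19}. Let $e_k(x)=\sin kx$ if $\alpha_0=1$, and $e_k(x)=\cos kx$ if $\alpha_0=0$. Let $k_n=\{n-1+(\alpha_0+\alpha_1)/2\}/r\in[0,\pi]$ for $1\le n\le N$. Poisson summation gives
\[
M_n(x,s):=\sum_{j=1}^Ne_{k_n}(a'_j)\,p^S_s(a'_j,x)
=\sum_{l\in\Z}(-1)^le^{-(k_n+2\pi l)^2s/2}e_{k_n+2\pi l}(x).
\]
Different values of $n$ involve disjoint sets of frequencies $|k_n+2\pi l|$. So the functions $M_n(\cdot,t)$ and $M_n(\cdot,t_*-t)$ are biorthogonal, and the one-point function is
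\[
\sum_{n=1}^N\frac{M_n(x,t)M_n(x,t_*-t)}{\int_SM_n(y,t)M_n(y,t_*-t)\,dy}.
\]
Each frequency contributes a nonnegative amount to the denominator, which is therefore at least $e^{-k_n^2t_*/2}\|e_{k_n}\|^2$. For $s\ge\sigma$,
\[
e^{k_n^2s/2}M_n(x,s)=e_{k_n}(x)+O(e^{-2\pi\sigma(\pi-k_n)}).
\]
So the $n$-th term is $e_{k_n}(x)^2/\|e_{k_n}\|^2+O(r^{-1}e^{-2\pi\sigma(\pi-k_n)})$. The one-point function is therefore
\[
1+\frac{\epsilon_0}N\sum_{n=1}^N\cos2k_nx+O(1/\sigma+1/r).
\]
The Poisson average multiplies $\cos2k_nx$ by $e^{-2\eta k_n}$, and (\ref{lattice}) follows.

Since $D(a,a')$ and $D(b,b')$ are at most $D+1\le2D$, (\ref{conc}) gives $\varrho_\eta=1+O(D/\eta+1/r)$. In particular $\varrho_\sigma\le C$. Theorem \ref{main}(i) with $\eta=\sigma^{4/7}D^{3/7}$, together with Lemma \ref{TV}, now gives $d_J(\Xi_t,\Xi^{\sin}_1)\le C(D/\sigma)^{1/7}$. Finally, $D/r^{6/5}\le CN^{-1/5}$.

(ii) Let $2\pi r=N$ and $t=t_*/2=2N/\varepsilon$. Then $\sigma_*=N/\varepsilon$, so all pins satisfy $D\le\varepsilon\sigma_*$. Let $a=(0,\dots,0)$. The trace $\sum_je^{ix_j/r}$ is an eigenfunction of $\cL$ with eigenvalue $-N/2r^2$. Hence Dyson's model started from $a$ satisfies
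\[
\bE\sum_j\cos(X_j(t)/r)=Ne^{-4\pi^2/\varepsilon}.
\]
Its law is a mixture of the laws of its bridges, so some $b$ gives a bridge with at least this expectation. Since $\int_S(\rho^{(1)}_t-1)\,dx=0$, there is then a point $x_0$ with $\rho^{(1)}_t(x_0)\ge1+\frac12e^{-4\pi^2/\varepsilon}$.

Apply Theorem \ref{main}(ii) with $\sigma=\sigma_*/2$ and $\eta=\sigma^{4/7}$. It shows that $\varrho_\eta(x_0)$ stays in a compact subset of $(1,\infty)$ for large $N$, and that $d_J(\Xi_t,\Xi^{\sin}_{\varrho_\eta})\to0$. The law of $\Xi^{\sin}_\varrho$ on $J$ depends continuously and injectively on $\varrho$. The assertion follows.
\end{proof}

\section{Concluding Remarks}\label{s5}

We have shown that the three sine kernels of \cite{Kat19} describe noncolliding Brownian bridges at a fixed time for all pinned configurations. The pins affect the local limit only through the density. Equidistance matters for the exact theta-function formulas at finite $t_*$, for which we give no counterpart with general pins.

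The condition $D=o(\sigma_*)$ is optimal, but we do not claim that the exponents in the error bounds are. We also do not prove joint convergence at several times.

Our walls are straight. For curved boundaries, the bulk theorem of \cite{AH23} for smooth data is not contained in ours, and we know no analogue of Theorem \ref{div}. For straight absorbing walls, Theorem \ref{macro} confirms the fixed-time form of the boundary prediction made in \cite{AH23}.

\appendix
\section{Comparison of Determinantal Point Processes}\label{app}

\begin{lem}\label{TV}
Suppose that two determinantal point processes have kernels, not necessarily Hermitian, which are bounded by $B$ and differ by at most $\delta$ on $J^2$. Then their $n$-point functions differ by at most $n^{1+n/2}B^{n-1}\delta$ on $J^n$. Their distance $d_J$ is at most $C\delta$, where $C$ depends only on $B$ and an upper bound for $|J|$.
\end{lem}

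\begin{proof}
Replace the rows of the determinant one at a time and use Hadamard's inequality. This proves the first claim.

Let $f$ be a measurable function of finite subsets of $J$ with $|f|\le1$. Put $\widetilde f(T)=\sum_{T'\subset T}(-1)^{|T\setminus T'|}f(T')$. Then $|\widetilde f(T)|\le2^{|T|}$ and $f(T)=\sum_{T'\subset T}\widetilde f(T')$. Hence
\[
\bE f=\sum_{n\ge0}\frac1{n!}\int_{J^n}\widetilde f(\{x_1,\dots,x_n\})\,\rho^{(n)}(x_1,\dots,x_n)\,dx .
\]
The second claim follows, because $\sum_n(2|J|)^nn^{1+n/2}B^{n-1}/n!$ converges.
\end{proof}

\end{document}
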